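# The QQ-Relation and the Bethe Ansatz for Elliptic gl(K|M) Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the bilinear $QQ$-relation of Kazakov, Sorin and Zabrodin from rational to elliptic super spin chains. For a non-torsion step, their boundary conditions for the Hirota equation admit no elliptic solutions of positive degree. The obstruction disappears when the chain contains both vector and dual vector sites. For such chains, built from the elliptic $gl(K|M)$ face weights, we prove that every joint eigenvalue of the transfer matrices is expressed through products of theta functions obeying the $QQ$-relation. The inhomogeneities are arbitrary. For generic inhomogeneities and non-zero winding number we also construct a complete set of Bethe eigenfunctions.

## 1 Introduction

### 1.1 Motivation and background

Kazakov, Sorin and Zabrodin [1] interpreted the nested Bethe ansatz for rational $gl(K|M)$ chains as a sequence of Bäcklund transformations of the Hirota equation. Their main result is a bilinear equation, the $QQ$-relation, for $(K+1)(M+1)$ Baxter polynomials. They closed with two questions. Does the Hirota equation in the fat hook have theta-function solutions? Do such solutions describe a quantum model?

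The rational theory has since gone much further. The determinant formulas of [3] were proved in [4]. Wronskian solutions were found in [5], and $Q$-operators were constructed in [6, 7]. Bethe vectors were shown to diagonalize the higher transfer matrices [8]. Chernyak, Leurent and Volin proved completeness of the Wronskian Bethe equations [9].

Much less is known in the elliptic case. Face weights for $gl(K|M)$ were found by Okado [10] and by Deguchi and Fujii [11]. A geometric construction, explicit for $sl(1|1)$, is given in [12], and a vertex $R$-matrix on $\mathbb C^{2|2}$ in [13]. The spectral results we know of concern ordinary Lie algebras: elliptic solutions of the Hirota equation [2], Bethe eigenfunctions [14, 15, 16] and Baxter relations [17].

Here we answer both questions for all $K,M\ge1$. Three difficulties are new. The boundary conditions have to be changed. The transfer matrices become difference operators on an infinite-dimensional space. Finally, the existence of Bäcklund transformations with entire $Q$-functions, which is an ansatz in [1], has to be proved for each eigenvalue.

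We borrow several tools. The fusion procedure follows [18]. Our weight functions extend those of [15, 19, 12], and their triangularity is the usual property of stable envelopes [20]. Deriving eigenfunctions from exchange and cyclicity relations is the method of the qKZB equations [15]. Chains with vector and dual sites were treated in the trigonometric case in [21]. Viewing fused transfer matrices as Plücker coordinates is the idea behind the master $T$-operator [22].

### 1.2 A sketch of the results

Let $[u]$ be the odd Jacobi theta function for the lattice $\Gamma=\mathbb Z+\tau\mathbb Z$, with derivative $1$ at $u=0$. An *elliptic polynomial* of degree $d$ is a function $Ce^{cu}\prod_{j=1}^d[u-u_j]$ with $C\ne0$. The step $\eta$ corresponds to the step $2$ of [1]. We assume throughout that $j\eta\notin\Gamma$ for all $j\ge1$.

The chain, defined in section 2, has $N$ vector sites and $\bar N$ dual sites, labelled $+$ and $-$, in any order. Its winding number $\ell\in\mathbb Z$ satisfies $N-\bar N=(K-M)\ell$. The inhomogeneities enter through
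$$\phi(u)=\prod_{p\,\in\,+}[u-\theta_p],\qquad \psi(u)=\prod_{p\,\in\,-}[u-\theta_p].$$
We call them *non-resonant* if they are pairwise distinct modulo $\Gamma+\eta\mathbb Z$.

There are commuting transfer matrices $T_\lambda(u)$ labelled by Young diagrams. The one-row matrices $H_r$ are collected in the series
$$W=\sum_{r\ge0}H_r(u)D^r,\qquad D=e^{\eta\partial_u}.$$
We call a joint eigenvalue *typical* if $T_{(M^K)}(u)\not\equiv0$ on it. The diagram $(M^K)$ is the inner corner of the fat hook. Given functions $Q_{k,m}$, put
$$U_{k,m}=1-\frac{Q_{k+1,m}(u+\eta)\,Q_{k,m}(u-\eta)}{Q_{k+1,m}(u)\,Q_{k,m}(u)}\,D,\qquad 
V_{k,m}=1-\frac{Q_{k,m+1}(u-\eta)\,Q_{k,m}(u+\eta)}{Q_{k,m+1}(u)\,Q_{k,m}(u)}\,D. \tag{1.1}$$

**Theorem 1.** *Let $\ell$ and the inhomogeneities be arbitrary, and let $W$ be any joint eigenvalue. There are $K'\le K$, $M'\le M$ and elliptic polynomials $Q_{k,m}$, $0\le k\le K'$, $0\le m\le M'$, with $Q_{K',M'}=\phi$ and*
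$$Q_{k,m}(u)Q_{k+1,m+1}(u+\eta)-Q_{k+1,m+1}(u)Q_{k,m}(u+\eta)=Q_{k,m+1}(u)Q_{k+1,m}(u+\eta). \tag{1.2}$$
*Along any zigzag path from $(0,0)$ to $(K',M')$, the recursion*
$$W_{0,0}=1,\qquad W_{k+1,m}=U_{k,m}^{-1}W_{k,m},\qquad W_{k,m+1}=V_{k,m}W_{k,m} \tag{1.3}$$
*gives $W_{K',M'}=W$. If the eigenvalue is typical, then*
$$K'=K,\qquad M'=M,\qquad Q_{0,0}=Ce^{cu}\psi,\qquad \deg Q_{k,m}=\bar N+(k-m)\ell .$$

This is our main result. In the opposite direction we have:

**Theorem 2.** *Let $\ell\neq0$ and let the inhomogeneities be non-resonant. For every admissible solution of the Bethe equations (3.6), the function (3.7) solves the eigenvalue equations of all the transfer matrices, with eigenvalue (3.9). Among these functions there is one $(K+M)$-parameter family for each spin configuration. Generic members of these families are typical, and they form a basis in the sense of section 3.4.*

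The dual sites cannot be avoided:

**Theorem 3.** *With the boundary conditions of [1], in which $Q_{0,0}=1$, the Hirota equation has no solution in elliptic polynomials with $\deg\phi>0$.*

Section 3 constructs the eigenfunctions. Section 4 uses their completeness to obtain operator identities, which then extend to all chains. Section 5 derives Theorem 1 from these identities. Theorem 3 is proved in Appendix B.

## 2 Elliptic transfer matrices and fusion

### 2.1 Theta functions

A function has *exponent* $\mu$ if $f(u+1)=f(u)$ and $f(u+\tau)=e^{-2\pi i\mu}f(u)$. An entire function with exponent $\mu\notin\Gamma$ is zero. Put
$$F(v,\mu)=\frac{[\eta]\,[v+\mu]}{[v]\,[\mu]},\qquad \rho(\mu)=\frac{[\mu+\eta][\mu-\eta]}{[\mu]^2}.$$
Then $F(v,\mu)=F(\mu,v)=-F(-v,-\mu)$, and $F$ has exponent $\mu$ in $v$. We need two standard identities:
$$\prod_aF(v_a,\mu_a)=\sum_kF\Big(\sum_av_a,\ \mu_k\Big)\prod_{a\ne k}F(v_a,\mu_a-\mu_k), \tag{2.1}$$
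$$F(v,\mu)F(v,-\mu)+F(v,\eta)F(-v,\eta)=\rho(\mu). \tag{2.2}$$
For the first, shift all $\mu_a$ by $x$ and compare residues in $x$. The second follows from $F(v,\mu)F(v,-\mu)=[\eta]^2(\wp(v)-\wp(\mu))$.

### 2.2 Face weights and transfer matrices

Let $n=K+M$. The *colours* $i=1,\dots,n$ have signs $\sigma_i=-1$ for $i\le M$ and $\sigma_i=1$ for $i>M$. Put $\eta_i=\sigma_i\eta$, and let $\hat\imath$ be $\eta_i$ times the $i$-th unit vector of $\mathbb C^n$.

A *height* is a point $h\in\mathbb C^n$ with $h_i-h_j\notin\Gamma+\eta\mathbb Z$ for $i\ne j$. The ascending step $h\to h+\hat\imath$ has colour $i$ and *content* $h_i$.

Consider two ascending paths $h\to g\to h'$ and $h\to g'\to h'$. Let the first have colours $(i,j)$ and contents $(c_1,c_2)$. Up to normalization and gauge, the weights of [10, 11] are
$$\mathsf w(h,g,g',h'|u)=\begin{cases}F(u,c_2-c_1),& g=g',\\ 1,& g\ne g',\ i>j,\\ \rho(c_2-c_1),& g\ne g',\ i<j.\end{cases} \tag{2.3}$$
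All other weights vanish. The weights are invariant under translations along $\mathbf 1=(1,\dots,1)$.

A state of the chain of length $L=N+\bar N$ is a path $\mathbf h=(h^0,\dots,h^L)$ with
$$h^p-h^{p-1}=\pm\hat\imath_p\ \text{ at a site of type }\pm,\qquad h^L=h^0+\ell\eta\mathbf 1. \tag{2.4}$$
It is determined by $h^0$ and the *spin configuration* $I=(i_1,\dots,i_L)$. The transfer matrix is
$$(T(u)\Psi)(\mathbf h)=\sum_{\mathbf g}\ \prod_{p\,\in\,+}\mathsf w(h^{p-1},h^p,g^{p-1},g^p|u-\theta_p)\prod_{p\,\in\,-}\mathsf w(h^{p},g^p,h^{p-1},g^{p-1}|\theta_p-u)\ \Psi(\mathbf g). \tag{2.5}$$
It is a matrix difference operator in $h^0$. In Theorem 1 the eigenfunction may be any non-zero function on the states with $h^0$ in one coset of $\eta\mathbb Z^n$. No growth or periodicity condition is imposed.

### 2.3 Fusion procedure

Let $\mathcal P(h,g)$ be the space of functions on ascending $r$-step paths from $h$ to $g$. Let $\check R_k(u)$ act on the $k$-th intermediate height by the matrix (2.3), with rows indexed by its second argument and columns by its third. Then
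$$\check R_{k+1}(u-v)\check R_k(u)\check R_{k+1}(v)=\check R_k(v)\check R_{k+1}(u)\check R_k(u-v),\qquad \check R_k(u)\check R_k(-u)=F(u,\eta)F(-u,\eta). \tag{2.6}$$
A proof in our gauge, independent of this subsection, is given in section 3.1.

The $(\mathbf h,\mathbf g)$ matrix element of $T(u_1)\cdots T(u_r)$ is $\operatorname{tr}(C_L\cdots C_1)$. Here $C_p:\mathcal P(h^{p-1},g^{p-1})\to\mathcal P(h^p,g^p)$ is the column of $r$ faces at site $p$. It is a block of the operator
$$\check R_1(u_1-\theta_p)\cdots\check R_r(u_r-\theta_p)\quad(+),\qquad \check R_r(\theta_p-u_r)\cdots\check R_1(\theta_p-u_1)\quad(-) \tag{2.7}$$
on $(r+1)$-step paths. At a $+$ site the input of $C_p$ occupies the first $r$ steps and the output the last $r$. At a $-$ site it is the other way round.

Put $u_k=u+(k-1)\eta$ and $\mathcal N_k=\ker\check R_k(-\eta)$. By (2.6), $\mathcal N_k$ contains the image of $\check R_k(\eta)$, and the $C_p$ preserve each $\mathcal N_k$. Define $H_r(u)$ by taking the trace over $\bigcap_k\mathcal N_k$, and $E_r(u)$ by taking it over $\mathcal P/\sum_k\mathcal N_k$. Thus $H_1=E_1=T$. We set $H_0=E_0=1$, and $H_r=E_r=0$ for $r<0$.

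**Exponents.** The exponent of a face in $u$ is the content of its right edge minus that of its left edge. The sum of the contents along a path depends only on its ends. So all entries of $C_p$ have the same exponent, and $H_r$, $E_r$ have exponent $r\ell\eta$.

**Poles.** At $u_k=\theta_p$ the factor $\check R_k$ in (2.7) has a simple pole with scalar residue. The two remaining groups of factors commute with each other.

At a $+$ site they contain $\check R_{k-1}(-\eta)$ and $\check R_{k+1}(\eta)$. Hence the residue of $C_p$ kills $\mathcal N_{k-1}$ if $k>1$, and takes values in $\mathcal N_k$ if $k<r$. At a $-$ site it kills $\mathcal N_k$ if $k<r$, and takes values in $\mathcal N_{k-1}$ if $k>1$. Therefore
$$\phi(u)\,\psi(u+(r-1)\eta)\,H_r(u)\quad\text{and}\quad \psi(u)\,\phi(u+(r-1)\eta)\,E_r(u)\quad\text{are entire.} \tag{2.8}$$

**Inversion.** Divide a function of a path with colours $i_k$ and contents $c_k$ by
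$$\prod_{k<l,\ i_k<i_l}\frac{[c_k-c_l-\eta]}{[c_k-c_l]},$$
and by $-1$ for each inversion between two colours $\le M$. By (2.3), this identifies $\mathcal P$ with a weight subspace of $(\mathbb C^{K|M})^{\otimes r}$, and $\mathcal N_k$ with the invariants of the $k$-th super-transposition.

Let $\mathcal A_k=\bigcap_{j<k}\mathcal N_j$ and $\mathcal B_k=\sum_{j>k}\mathcal N_j$. The spaces $\mathcal A_k/(\mathcal A_k\cap\mathcal B_k)$, with the maps $k\to k-1$ induced by inclusion, form a weight component of the exact Koszul complex $S^k\otimes\Lambda^{r-k}$. The $C_p$ commute with these maps, and the trace over the $k$-th term is a matrix element of $H_k(u)E_{r-k}(u+k\eta)$. The alternating sum of the traces vanishes, so
$$W^{-1}=\sum_{r\ge0}(-1)^rE_r(u)D^r. \tag{2.9}$$

## 3 Bethe equations and eigenfunctions

### 3.1 Weight functions

In this subsection the last condition in (2.4) is not needed. To each site we attach a *string* of levels. It is $\{i,\dots,n\}$ for a $+$ site of colour $i$, and $\{0,\dots,i-1\}$ for a $-$ site of colour $i$. Let $d_a$ be the number of strings containing level $a$. Under (2.4) we have $d_0=\bar N$ and $d_a-d_{a-1}=\sigma_a\ell$.

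Introduce $d_a$ variables at level $a$. Those at levels $n$ and $0$ are the inhomogeneities of the $+$ and $-$ sites. For two variables put
$$\zeta(t,t')=\begin{cases}F(t-t',\eta_a),& t,\ t'\text{ at levels }a-1,\ a,\\ \zeta_a(t-t'),& \text{both at level }a,\ 0<a<n,\\ 1,&\text{otherwise,}\end{cases}
\qquad \zeta_a(v)=\begin{cases}F(-v,\eta_a),&\sigma_a=\sigma_{a+1},\\ 1/[v],&\sigma_a\ne\sigma_{a+1}.\end{cases}$$
In both cases
$$\zeta_a(-v)F(-v,\eta_a)=\zeta_a(v)F(v,\eta_{a+1}). \tag{3.1}$$

An *assignment* distributes the variables of each level bijectively among the strings containing that level, with $\theta_p$ always going to site $p$. Let $t_p^a$ be the variable of level $a$ given to site $p$. Let $b^p$ be the lower end of the $p$-th edge, that is, $h^{p-1}$ at a $+$ site and $h^p$ at a $-$ site. The weight function is
$$\Omega(\mathbf h)=\sum_{\text{assignments}}\ \prod_p\ \prod_{a:\ a-1,\,a\,\in\,\text{string }p}F\big(t_p^{a-1}-t_p^a,\ b^p_a-b^p_{i_p}\big)\ \prod_{p<q}\prod_{a,a'}\zeta(t_p^a,t_q^{a'}). \tag{3.2}$$

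It obeys three exchange relations, proved in Appendix A. We display only the heights and inhomogeneities of two adjacent sites, and put $v=\theta-\theta'$:
$$\begin{aligned}
F(v,\eta_n)\,\Omega^{++}(h,g,h';\theta',\theta)&=\sum_{g'}\mathsf w(h,g,g',h'|v)\,\Omega^{++}(h,g',h';\theta,\theta'),\\
F(v,\eta_1)\,\Omega^{--}(h',g,h;\theta',\theta)&=\sum_{g'}\mathsf w(h,g',g,h'|v)\,\Omega^{--}(h',g',h;\theta,\theta'),\\
\Omega^{-+}(g',h,g;\theta',\theta)&=\sum_{h'}\mathsf w(h,g,g',h'|-v)\,\Omega^{+-}(g',h',g;\theta,\theta').
\end{aligned} \tag{3.3}$$

Now let the $\theta_p$ be non-resonant. For a configuration $I$, define the point $t_I$ by filling its strings with
$$t_p^a=\theta_p\quad(+),\qquad t_p^a=\theta_p+\eta_1+\dots+\eta_a\quad(-). \tag{3.4}$$
Let $\Pi=\prod[t-t']$, over all pairs $t,t'$ at levels $a-1,a$. Fix $h^0$, and let $I,J$ run over the configurations with given $d_a$. We claim that
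$$\text{the matrix }(\Pi\,\Omega)(h^0,J)\big|_{t=t_I}\text{ is invertible.} \tag{3.5}$$

In a term of $\Pi\Omega$, such a pair contributes a multiple of $[t-t'+\eta_a]$ if $t$ sits to the left of $t'$. It contributes $[t-t']$ if $t$ sits to the right. So at $t_I$ a term survives only if each variable from string $p$ of $I$ is assigned to a site $q\le p$.

Order the configurations by $\sum_pp\cdot(\text{length of string }p)$. The matrix is then triangular. Each diagonal entry is a single product, and it is non-zero by the conditions on the heights and the $\theta_p$. This proves (3.5).

Apply (3.3) twice to two $+$ sites, and use it to reverse three $+$ sites in the two possible ways. By (3.5) this gives (2.6).

### 3.2 Bethe equations

For the rest of section 3, $\ell\ne0$ and the $\theta_p$ are non-resonant. Call the variables *admissible* if any two of them at equal or adjacent levels are distinct modulo $\Gamma+\eta\mathbb Z$. For twists $\xi_1,\dots,\xi_n\neq0$ the Bethe equations read
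$$\frac{\xi_a}{\xi_{a+1}}=\prod_{t'\ne t}\frac{\zeta(t,t')}{\zeta(t',t)}\qquad(t\text{ at level }a,\quad 0<a<n). \tag{3.6}$$
Put
$$\Psi(\mathbf h)=\prod_i\xi_i^{\,h^0_i/\eta_i}\ \Omega(\mathbf h), \tag{3.7}$$
$$Y_a(u)=\xi_a\prod_{t\text{ at level }a}F(u-t,\eta_a)\prod_{t\text{ at level }a-1}F(t-u,\eta_a).$$
Each $Y_a$ has exponent $\ell\eta$. By (3.1), equation (3.6) says that $Y_a+Y_{a+1}$ has no pole at $u=t$. We show that
$$T(u)\Psi=\sum_aY_a(u)\,\Psi. \tag{3.8}$$

First rotate the chain. Suppose that site $1$ is a $+$ site of colour $i$, and move it to the end, so that the path becomes $(h^1,\dots,h^L,h^1+\ell\eta\mathbf 1)$. Each term of (3.2) is multiplied by $\prod_t\prod_{t'\ne t}\zeta(t',t)/\zeta(t,t')$, where $t$ runs over the first string. Pairs within the string cancel in this product. By (3.6) the levels $i,\dots,n-1$ contribute $\xi_n/\xi_i$, and the exponential in (3.7) contributes $\xi_i$. So $\Psi$ is multiplied by the constant
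$$\xi_n\prod_{t\text{ at level }n-1}F(t-\theta_1,\eta_n).$$
In the same way, moving a $-$ site from the last place to the first multiplies $\Psi$ by
$$\xi_1\prod_{t\text{ at level }1}F(\theta_L-t,\eta_1).$$

Since (2.5) is invariant under rotations, it suffices to compare the residues of (3.8) for these two positions. At $u=\theta_1$ the first face has residue $[\eta]\,\delta_{h^1,g^0}$. By (3.3), the other faces carry site $1$ to the end and produce the factor $\prod_{p\in+,\,p\ne1}F(\theta_1-\theta_p,\eta_n)$. Together with the first constant above, this is the residue of $Y_n$.

At $u=\theta_L$ the last face has residue $-[\eta]\,\delta_{g^L,h^{L-1}}$. The other faces carry site $L$ to the front and produce $\prod_{p\in-,\,p\ne L}F(\theta_p-\theta_L,\eta_1)$. With the second constant this is the residue of $Y_1$.

The difference of the two sides of (3.8) is therefore entire. Its exponent is $\ell\eta\notin\Gamma$, so it vanishes.

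### 3.3 Higher transfer matrices

Let $Q_a(u)=\prod[u-t]$ over level $a$, so that $Q_0=\psi$ and $Q_n=\phi$. Put
$$X_a=\sigma_aY_a=\sigma_a^{\ell+1}\xi_a\,\frac{Q_a(u+\eta_a)\,Q_{a-1}(u-\eta_a)}{Q_a(u)\,Q_{a-1}(u)},\qquad Z_a=(1-X_aD)^{-\sigma_a}.$$
We claim that the eigenvalue of $W$ on $\Psi$ is
$$\widetilde W=Z_nZ_{n-1}\cdots Z_1. \tag{3.9}$$

We first show that $\widetilde W^{\pm1}$ obey (2.8). Fix a coset of $\Gamma+\eta\mathbb Z$. By admissibility, no two of the levels with a variable in this coset are adjacent. If $0<a<n$ is such a level, the coefficients of $Z_{a+1}Z_a$ are regular on the coset:

- If $\sigma_a=\sigma_{a+1}$, this product or its inverse has order two. The middle coefficient $\pm(Y_a+Y_{a+1})$ is regular, and $Q_a$ cancels from the top coefficient.
- If $a=M$, the product is $1+(1-X_{M+1}D)^{-1}(Y_M+Y_{M+1})D$. The sum $Y_M+Y_{M+1}$ is $Q_M(u-\eta)$ times a regular function. After the shift by $r\eta$, this factor cancels the denominator $Q_M(u+(r-1)\eta)$ of $(X_{M+1}D)^r$.

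Only the zeros of $\phi$ in $Z_n^{\pm1}$ and of $\psi$ in $Z_1^{\pm1}$ remain. These factors stand at the two ends, and their coefficients telescope. They give just the poles allowed by (2.8).

Now use induction on $r$, starting from (3.8). Write $\widetilde H_r,\widetilde E_r$ for the functions defined by $\widetilde W$. If all orders below $r\ge2$ agree, then (2.9) gives
$$(H_r-\widetilde H_r)\Psi=(-1)^{r+1}(E_r-\widetilde E_r)\Psi .$$
By (2.8) the two sides have no common pole. They have exponent $r\ell\eta\notin\Gamma$, so both vanish. This proves (3.9).

### 3.4 Completeness

Put $z_a=\xi_{a+1}/\xi_a$, fix a configuration $I$, and look for solutions near $t_I$. On a $+$ string of colour $i$ use the unknowns $\varepsilon_a=t^a-t^{a+1}$. On a $-$ string of colour $i$ use $\varepsilon_a=t^{a-1}-t^a+\eta_a$. Multiplying consecutive equations (3.6) along each string gives
$$\varepsilon_a=z_i\cdots z_a\,\omega_a\quad(+),\qquad \varepsilon_a=z_a\cdots z_{i-1}\,\omega_a\quad(-).$$
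Here the $\omega_a$ are functions of all the unknowns, holomorphic and non-zero at the origin.

The implicit function theorem gives a holomorphic solution $t_I(z)$ with $t_I(0)=t_I$. Differences within a string are non-constant, and differences between strings start outside $\Gamma+\eta\mathbb Z$. So $t_I(z)$ is admissible outside a countable union of proper analytic subsets.

Let $\Psi^I$ be $\Pi\Psi$ evaluated on this solution, and let $\mathsf M(h^0;z)$ be the matrix $(\Pi\Omega)(h^0,J)|_{t_I(z)}$. By (3.5) it is invertible for small $z$. Thus *the $\Psi^I(h^0,\cdot)$ form a basis of the functions of the spin configuration.*

Moreover, *a finite matrix difference operator that kills all the $\Psi^I$ is zero.* Indeed, write it as $\sum_\gamma O_\gamma(h^0)e^{\hat\gamma\cdot\partial}$, where $\hat\gamma=\sum_i\gamma_i\hat\imath$. Then
$$\sum_\gamma\xi^\gamma\, O_\gamma(h^0)\,\mathsf M(h^0+\hat\gamma;z)=0.$$
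The $\xi^\gamma$ are distinct Laurent monomials in $\xi_1,z_1,\dots,z_{n-1}$. The lexicographically lowest one with $O_\gamma\neq0$ would give $O_\gamma\,\mathsf M(h^0+\hat\gamma;0)=0$, contradicting (3.5).

## 4 Functional relations and the Hirota equation

### 4.1 Operator identities

We represent $W$ by the upper triangular matrix
$$\mathbf W_{x,y}(u)=H_{y-x}(u+x\eta),\qquad x,y\in\mathbb Z,$$
and write $\overline{\mathbf W}$ for its inverse. For a diagram with $l$ rows put
$$T_\lambda(u)=\det_{1\le i,j\le l}H_{\lambda_i-i+j}\big(u-(j-1)\eta\big). \tag{4.1}$$
This is the minor of $\mathbf W$ in rows $1-l,\dots,0$ and columns $\lambda_i-i+1$. Let $\mathcal S$ be the shift of all heights by $\eta\mathbf 1$. The following operator identities hold for every chain.

1. The $H_r(u)$ commute for all $r$ and $u$.
2. The minors of size $K+1$ of $\mathbf W$ in the region $x\le0$, $y>M$ vanish. So do the minors of size $M+1$ of $\overline{\mathbf W}$ in the region $x\le0$, $y>K$.
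3. $T_{(s^a)}=0$ for $a>K$, $s>M$.
4. The two interior boundaries are related by

$$T_{((M+1)^K)}(u-\eta)=(-1)^{M\ell}\,\frac{\phi(u)\,\psi(u+(M-K-1)\eta)}{\phi(u-\eta)\,\psi(u+(M-K)\eta)}\ \mathcal S\,T_{(M^{K+1})}(u). \tag{4.2}$$

Let $\ell\ne0$ first. By continuity we may take the $\theta_p$ non-resonant. By section 3.4 it suffices to check the identities on the eigenvalues (3.9). Identity 1 is then clear.

Write $W=A^{-1}P$, where
$$A=(1-X_{M+1}D)\cdots(1-X_nD)=\sum_{j=0}^KA_jD^j,\qquad P=(1-X_MD)\cdots(1-X_1D)=\sum_{j=0}^MP_jD^j .$$
The equation $AW=P$ expresses row $x$ of $\mathbf W$ through the next $K$ rows, in all columns $y>x+M$. Together with $PW^{-1}=A$, this gives 2 and 3. Applied to the row $x=-K$, it gives
$$T_{((M+1)^K)}(u-\eta)=(-1)^KA_K(u-K\eta)\,T_{(M^K)}(u),\qquad T_{(M^{K+1})}(u)=P_M(u-K\eta)\,T_{(M^K)}(u). \tag{4.3}$$
The top coefficients telescope:
$$\frac{(-1)^KA_K(u-K\eta)}{P_M(u-K\eta)}=(-1)^{M\ell}\prod_a\xi_a^{\sigma_a}\cdot\frac{Q_n(u)\,Q_0(u+(M-K-1)\eta)}{Q_n(u-\eta)\,Q_0(u+(M-K)\eta)}. \tag{4.4}$$
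Since $\mathcal S\Psi=\prod_a\xi_a^{\sigma_a}\Psi$, we obtain (4.2).

We can also finish the proof of Theorem 2. Each $H_r$ is at most linear in each of $\xi_1,\dots,\xi_M$, counting only the explicit factors in the $X_a$. So $T_{(M^K)}$ has degree at most $K$ in each of them, and total degree $KM$. Its leading term as $z\to0$ is therefore obtained by replacing $W$ with $P$. The determinant (4.1) then becomes triangular, with shifts of $P_M\neq0$ on the diagonal. Hence generic members of the families $\Psi^I$ are typical.

### 4.2 Zero winding number

Now let $\ell=0$. A matrix element of any of the identities 1–4 has the form $\sum_\nu c_\nu\operatorname{tr}\mathcal M_\nu=0$, with constants $c_\nu$. Each $\mathcal M_\nu$ is a product of columns restricted to an invariant subspace. We absorb into it the scalar prefactor of (4.2), which is a product over sites times $(-1)^{M\ell}$.

Prolong both paths $\mathbf h$ and $\mathbf g$ by $j$ copies of a fixed block of $n$ sites, in which the $i$-th site has colour $i$ and type $\sigma_i$. Each block raises the height by $\eta\mathbf 1$, so the new chain has winding number $j$. By section 4.1,
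$$\sum_\nu c_\nu\operatorname{tr}\big(\mathcal G_\nu^{\,j}\mathcal M_\nu\big)=0\qquad(j\ge1),$$
where $\mathcal G_\nu$ is the contribution of one block.

As $\eta\to0$, the weights (2.3) with $g=g'$ and different colours tend to $0$, and the others tend to $\pm1$. Each column of the block thus tends to a diagonal matrix of signs. So $\mathcal G=\bigoplus_\nu\mathcal G_\nu$ is invertible for small $\eta$.

By the Cayley–Hamilton theorem, the identity matrix is a combination of positive powers of $\mathcal G$. The relation therefore holds for $j=0$ too. It is meromorphic in $\eta$, so it holds for all our $\eta$.

### 4.3 Poles and boundary conditions

Jacobi's theorem on minors of the inverse matrix gives a second formula,
$$T_\lambda(u)=\det E_{\lambda'_i-i+j}\big(u+(i-\lambda_i')\eta\big).$$
Let the $\theta_p$ be non-resonant. By (2.8), the first formula (4.1) allows only simple poles, at the zeros of $\phi(u-j\eta)$ with $j\ge0$ and of $\psi(u+(\lambda_i-i)\eta)$. The second allows them only at the zeros of $\phi(u+j\eta)$ with $j\ge0$ and of $\psi(u+(i-\lambda'_i)\eta)$. The end of a row and the end of a column lie on the same diagonal only if they are the same corner box. Hence
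$$\phi(u)\prod_{\text{corners }(i,j)\text{ of }\lambda}\psi\big(u+(j-i)\eta\big)\ T_\lambda(u)\quad\text{is entire.} \tag{4.5}$$
Non-resonant points are dense in each possible polar divisor in $(u,\theta)$, so (4.5) holds for all $\theta_p$.

In particular, put
$$T(a,s,u)=\phi\big(u+\tfrac{a-s}2\eta\big)\,\psi\big(u-\tfrac{a-s}2\eta\big)\,T_{(s^a)}\big(u+\tfrac{a-s}2\eta\big).$$
The non-zero eigenvalues of these operators are elliptic polynomials of degree $L$, and the operators vanish outside the fat hook. The Desnanot–Jacobi identity for (4.1) gives the Hirota equation
$$T(a,s,u+\tfrac\eta2)\,T(a,s,u-\tfrac\eta2)=T(a,s+1,u)\,T(a,s-1,u)+T(a+1,s,u)\,T(a-1,s,u). \tag{4.6}$$
The exterior boundary values now contain two functions:
$$T(0,s,u)=\phi(u-\tfrac s2\eta)\,\psi(u+\tfrac s2\eta),\qquad T(a,0,u)=\phi(u+\tfrac a2\eta)\,\psi(u-\tfrac a2\eta).$$

## 5 Bäcklund transformations and the QQ-relation

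In this section $W$ is an arbitrary joint eigenvalue, so $\mathbf W$ has scalar entries. It inherits (2.8), (4.5) and identity 2. It is also $1$-periodic, and
$$\mathbf W(u+\tau)=\Theta\,\mathbf W(u)\,\Theta^{-1},\qquad \Theta=\operatorname{diag}\big(e^{2\pi i\ell(u+x\eta)}\big). \tag{5.1}$$

### 5.1 Solutions of the auxiliary linear problems

Let $\mathbf B_R(u)$ be the block $x\le0$, $y\ge R$ of the matrix
$$\phi(u+x\eta)\,\mathbf W_{x,y}(u)\,\psi(u+(y-1)\eta).$$
Its entries are entire. Its generic rank does not increase with $R$, so it has a constant value $K'\le K$ for $R\ge R_0$.

*The rank equals $K'$ at every $u$.* To see this, let $\Sigma_R\subset\mathbb C/\Gamma$ be the set where it drops. A non-zero minor of size $K'$ has $K'L$ zeros, so $|\Sigma_R|\le K'L$. On the other hand, $\mathbf B_{R+1}(u)$ is a submatrix of both $\mathbf B_R(u)$ and $\mathbf B_R(u+\eta)$. Hence
$$\Sigma_{R+1}\supset\Sigma_R\cup(\Sigma_R-\eta).$$
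Since $\eta$ is not a torsion point, a non-empty $\Sigma_R$ would grow without bound.

The column spaces of $\mathbf B_R(u)$ thus form a holomorphic vector bundle $\mathcal E$ of rank $K'$, independent of $R\ge R_0$. Deleting the last row maps $\mathcal E_{u+\eta}$ isomorphically onto $\mathcal E_u$.

Dropping the factors $\phi$, we can therefore view a local section as a sequence $f=(f_x(u))_{x\in\mathbb Z}$. On any half-line $x\le x_0$ it equals $\mathbf W\alpha$. Here $\alpha$ is a finitely supported column, holomorphic in $u$, whose support can be moved as far to the right as we please.

Let the periods $1$ and $\tau$ act by $f\mapsto f$ and $f\mapsto\Theta f$. These maps commute with each other and with the shift by $\eta$. So $\mathcal E$ descends to $\mathbb C/\Gamma$, together with an isomorphism to its translate by $\eta$.

*The bundle $\mathcal E$ has a complete flag of $\eta$-invariant subbundles with quotients of degree zero.* The shift preserves the Harder–Narasimhan filtration. A line bundle of degree $d$ is isomorphic to its translate only if $d\eta\in\Gamma$, that is, only if $d=0$. Applying this to determinants shows that $\mathcal E$ is semistable of degree zero.

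By Atiyah's classification [23], a non-zero semistable bundle of degree zero on an elliptic curve contains a line subbundle $\mathcal L$ of degree zero. Since $\mathcal L$ is isomorphic to its translate, the shift acts on the finite-dimensional space $\operatorname{Hom}(\mathcal L,\mathcal E)$. An eigenvector vanishes nowhere, by semistability, so its image is an invariant subbundle. We pass to the quotient and continue.

On $\mathbb C$, each quotient of the flag has a nowhere vanishing section with constant multipliers. The $\eta$-shift multiplies it by a constant, which we remove by a factor $e^{cu}$. We obtain local frames $f^1,\dots,f^{K'}$ in which $f^k$, modulo its predecessors, is globally defined, $\eta$-invariant, and has constant multipliers.

The same argument applies to the row spaces of the far blocks of $\overline{\mathbf W}$, with $\Theta^{-1}$ in place of $\Theta$. It gives a rank $M'\le M$ and frames $\bar f^1,\dots,\bar f^{M'}$. We represent the frames as
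$$f^k=\mathbf W\alpha^k\quad(x\le x_0),\qquad \bar f^m=\beta^m\,\overline{\mathbf W}\quad(y\ge -x_0).$$
Here $x_0$ is large, the columns $\alpha^k$ are supported far to the right, and the rows $\beta^m$ far to the left.

### 5.2 The QQ-relation

Let $\mathbf W_x$ be the rows of $\mathbf W$, and $e_y$ the unit columns. Take $R$ so large that the $\beta^m$ are supported in $x\geq-R$. Define $\Delta_{k,m}(u)$ as the determinant of the pairings between
$$\mathbf W_{-R},\dots,\mathbf W_0,\ \beta^1,\dots,\beta^m\qquad\text{and}\qquad e_{-R},\dots,e_{m-k},\ \alpha^1,\dots,\alpha^k. \tag{5.2}$$

This does not depend on the choices made. Increasing $R$ adds a unitriangular block. The $\alpha^j$ enter only through the $f^j$. If two choices of $\beta^j$ represent the same $\bar f^j$, their difference $\beta=(\beta\overline{\mathbf W})\mathbf W$ is a combination of $\mathbf W_{-R},\dots,\mathbf W_0$. Adding predecessors to $f^j$ or $\bar f^j$ changes nothing. So $\Delta_{k,m}$ is meromorphic on $\mathbb C$.

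Near a point $u_0$, expand the $\alpha$'s and $\beta$'s in unit vectors. Then $\Delta_{k,m}$ becomes a combination of minors $T_\lambda(u)$ with holomorphic coefficients. Each minor has the column set $[-R,m-k]$, with $m$ far left points removed and $k$ far right points added.

A corner of $\lambda$ lies on the diagonal $y-1$, where $y$ is in the column set and $y-1\ge -R$ is not. So all corners lie on distant diagonals. The function $\psi$ has only finitely many zeros on $u_0+\eta\mathbb Z$. For distant enough supports, (4.5) therefore shows that $\phi\,\Delta_{k,m}$ is holomorphic at $u_0$.

By (5.1), $\Delta_{k,m}$ is multiplied by a constant under $u\to u+1$, and by a constant times $e^{2\pi i\ell(k-m)u}$ under $u\to u+\tau$. Thus the formula
$$Q_{K'-k,\,M'-m}\big(u+(m-k)\eta\big)=\pm\,\phi(u)\,\Delta_{k,m}(u) \tag{5.3}$$
defines either zero or an elliptic polynomial of degree $N-(k-m)\ell$. Since $\Delta_{0,0}=1$, we can take $Q_{K',M'}=\phi$.

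By $\eta$-invariance of the frames, $\Delta_{k+1,m+1}(u+\eta)$ is the determinant (5.2) with rows up to $\mathbf W_1$ and unit columns up to $e_{m-k+1}$. Apply the Desnanot–Jacobi identity to its rows $\mathbf W_1,\beta^{m+1}$ and its columns $e_{m-k+1},\alpha^{k+1}$:
$$\Delta_{k+1,m+1}(u)\Delta_{k,m}(u+\eta)-\Delta_{k,m}(u)\Delta_{k+1,m+1}(u+\eta)=\pm\,\Delta_{k+1,m}(u+\eta)\Delta_{k,m+1}(u). \tag{5.4}$$
Multiply by $\phi(u)\phi(u+\eta)$ and choose the signs in (5.3) recursively. The result is the $QQ$-relation (1.2).

It remains to see that no $\Delta_{k,m}$ vanishes identically. We have
$$\Delta_{k,0}=\det\big(f^j_x\big)_{j\le k,\ -k<x\le0},\qquad \Delta_{0,m}=\det\big(\bar f^j_y\big)_{j\le m,\ 0<y\le m}.$$
Suppose that $k$ consecutive coordinates were linearly dependent on the subbundle spanned by $f^1,\dots,f^k$. A shortest relation between consecutive coordinates has non-zero extreme coefficients. Its $\eta$-shifts would express all coordinates through fewer than $k$ of them, contradicting the rank.

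So $\Delta_{k,0}\not\equiv0$, and likewise $\Delta_{0,m}\not\equiv0$. Induction on $k+m$ in (5.4) covers the rest.

### 5.3 Generalized Baxter relations

Take $u$ generic and let $x$ vary in a large finite interval, with the $\alpha$'s and $\beta$'s supported far outside it. Let $\mathcal F_{k,m}(x)$ be the space of combinations of $\mathbf W_{-R},\dots,\mathbf W_{x+k-m},\beta^1,\dots,\beta^m$ that annihilate $\alpha^1,\dots,\alpha^k$. Write
$$\Delta_{k,m}\langle x\rangle=\Delta_{k,m}\big(u+(x+k-m)\eta\big).$$
Since this is non-zero, a vector of $\mathcal F_{k,m}(x)$ is determined by its coordinates $y\in[-R,x]$, and these can be chosen freely. Let $r_{k,m}(x)$ be the vector for which they equal $\delta_{x,y}$. In particular $r_{0,0}(x)=\mathbf W_x$.

The inclusions $\mathcal F_{k+1,m}(x)\subset\mathcal F_{k,m}(x+1)$ and $\mathcal F_{k,m}(x)\subset\mathcal F_{k,m+1}(x+1)$ give
$$r_{k+1,m}(x)=r_{k,m}(x)-X\,r_{k,m}(x+1),\qquad r_{k,m}(x)=r_{k,m+1}(x)-X'\,r_{k,m+1}(x+1). \tag{5.5}$$
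By Cramer's rule, with signs independent of $x$:

- the pairing of $r_{k,m}(x)$ with $\alpha^{k+1}$ is $\pm\Delta_{k+1,m}\langle x-1\rangle/\Delta_{k,m}\langle x\rangle$;
- the coefficient of $\beta^{m+1}$ in $r_{k,m+1}(x)$ is $\pm\Delta_{k,m}\langle x-1\rangle/\Delta_{k,m+1}\langle x\rangle$.

The first left-hand side in (5.5) annihilates $\alpha^{k+1}$, and the second does not involve $\beta^{m+1}$. Hence
$$X=\frac{\Delta_{k+1,m}\langle x-1\rangle\,\Delta_{k,m}\langle x+1\rangle}{\Delta_{k+1,m}\langle x\rangle\,\Delta_{k,m}\langle x\rangle},\qquad X'=\frac{\Delta_{k,m}\langle x-1\rangle\,\Delta_{k,m+1}\langle x+1\rangle}{\Delta_{k,m}\langle x\rangle\,\Delta_{k,m+1}\langle x\rangle}.$$
After substituting (5.3), the factors $\phi$ cancel, and $X,X'$ become the coefficients in (1.1) at the point $u+x\eta$. So (5.5) is the recursion (1.3), run backwards from $W_{K',M'}=W$. Within our interval, the $r_{k,m}(x)$ are the rows of $W_{K'-k,M'-m}$.

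We must check that the recursion ends at $W_{0,0}=1$. For all $y$ beyond a fixed bound, column $y$ of $\mathbf W$ is a combination of $f^1,\dots,f^{K'}$ on the rows $x\le K'-M'$. So coordinate $y$ vanishes on $\mathcal F_{K',M'}(0)$. Thus $W_{0,0}$ is a polynomial in $D$.

Next fix a sufficiently negative $j$. Row $j$ of $\overline{\mathbf W}$ is a combination of the $\bar f^m$ on the columns $y>K'-M'$. Multiplying by $\mathbf W$ shows that the $j$-th unit row lies in $\mathcal F_{K',M'}(0)$. It is then a combination of $r_{K',M'}(j),\dots,r_{K',M'}(0)$. Thus $W_{0,0}^{-1}$ is a polynomial in $D$ too.

Orders add under multiplication, so $W_{0,0}=1$.

### 5.4 The last level

Take the path that makes its $m$-steps first. It gives $W=A^{-1}P$, with $A$ and $P$ of orders exactly $K'$ and $M'$. Equations (4.3) hold, with $A_K=0$ if $K'<K$ and $P_M=0$ if $M'<M$. If both inequalities are strict, then $T_{(M^K)}=0$, by the argument used for identity 3.

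Let the eigenvalue be typical. Then at least one of the two functions in (4.3) is non-zero. Apply (4.2) to the eigenfunction. Since $\mathcal S$ is invertible, both functions are non-zero, and $\mathcal S$ acts on the eigenfunction by a constant. Hence $K'=K$ and $M'=M$.

Formula (4.4) holds with $Q_n=\phi$ and $Q_0=Q_{0,0}$, up to a constant factor. Comparison with (4.2) shows that $Q_{0,0}/\psi$ is multiplied by a constant under $u\to u+\eta$. Its divisor on $\mathbb C/\Gamma$ is finite and $\eta$-invariant, hence empty. So $Q_{0,0}=Ce^{cu}\psi$.

The degrees follow from (5.3) and $N-\bar N=(K-M)\ell$. This completes the proof of Theorem 1.

## 6 Example: gl(1|1)

Here $N=\bar N$ and $|\ell|\le N$. For a typical eigenvalue the only $QQ$-relation is
$$Ce^{cu}\big(\psi(u)\phi(u+\eta)-e^{c\eta}\phi(u)\psi(u+\eta)\big)=Q_{0,1}(u)\,Q_{1,0}(u+\eta).$$
The left side has $2N$ zeros, of which $N-\ell$ go to $Q_{0,1}$ and $N+\ell$ to $Q_{1,0}$. For generic data this can be done in $\binom{2N}{N-\ell}$ ways. That is the number of spin configurations allowed by (2.4).

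For $N=1$, $\ell=-1$, everything can be checked directly. Let the $+$ site come first and put $\mu=h^0_2-h^0_1$. There is one configuration, and (2.5) reads
$$T(u)=\rho(\mu)\Big(F(u-\theta_1,-\eta)\,e^{\hat 1\cdot\partial}+F(\theta_2-u,\eta)\,e^{\hat 2\cdot\partial}\Big).$$
Both shifts send $\mu$ to $\mu+\eta$, so $[\mu-\eta]/[\mu]$ times any exponential is an eigenfunction.

On the other hand, the two terms of (3.2) add up to a multiple of
$$\frac{[\mu+t+t'-\theta_1-\theta_2]}{[\mu]}.$$
By (3.6), $t$ and $t'$ are the two points where a certain elliptic function with poles $\theta_1$ and $\theta_2-\eta$ takes the value $\xi_1/\xi_2$. So $t+t'\equiv\theta_1+\theta_2-\eta$ modulo $\Gamma$, and the two answers agree.

## 7 Discussion

The $QQ$-relation keeps its form in the elliptic case, while its boundary data change. Both ends of the undressing path carry inhomogeneities, and the degree of $Q_{k,m}$ is linear in $k-m$. Bethe equations for every choice of simple roots follow from (1.2) as in section 5 of [1], as long as the factors one divides by do not vanish. Theorem 1 itself needs no such assumption, so it also covers coinciding inhomogeneities and colliding Bethe roots.

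Several questions remain open. We have not shown that every solution of (1.2) is an eigenvalue, nor that (3.7) is non-zero for every admissible solution. The sector $\ell=0$ is covered by Theorem 1, but we have not constructed its eigenfunctions. The $Q_{k,m}$ are built for each eigenvalue separately, and an operator construction would be desirable. Finally, torsion values of $\eta$ are excluded throughout. There both section 5.1 and the proof of Theorem 3 break down, so elliptic chains without dual sites may exist.

## Appendix A. Exchange relations

The factors in (3.2) that link two adjacent sites to the other sites depend only on the set of variables held by the pair. It therefore suffices to prove (3.3) for two sites. We allow any sequence of signs $\sigma_i$. Write
$$\operatorname{Sym}G=G(t,t')+G(t',t),\qquad v=t-t'.$$
By the symmetry of $F$, the two-factor case of (2.1) can also be written as
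$$F(v_1,\mu_1)F(v_2,\mu_2)=F(v_1,\mu_1+\mu_2)F(v_2-v_1,\mu_2)+F(v_2,\mu_1+\mu_2)F(v_1-v_2,\mu_1). \tag{A1}$$

**Two $+$ sites.** Let the path start at $h$, with colours $(i,j)$ and contents $(c_1,c_2)$. Put $d=c_2-c_1$. Cut both strings at a level $m\ge\max(i,j)$. Let $G^m_{ij}(t,t')$ be the resulting weight function, with top variables $t,t'$ in the role of inhomogeneities. Define
$$(\mathcal D^m_dG)(t,t')=F(v,\eta_m)\,G(t',t)-F(v,d)\,G(t,t').$$
The first relation in (3.3) is the case $m=n$ of
$$\mathcal D^m_dG^m_{ij}=\kappa_{ij}\,G^m_{ji},\qquad \kappa_{ij}=1,\ 0,\ \rho(d)\quad\text{for}\quad i>j,\ i=j,\ i<j. \tag{A2}$$

We start with $m=\max(i,j)$. If $i=j$, then $G=1$ and $d=\eta_m$, so (A2) holds. If $i>j$, let $s$ be the variable at level $m-1$. Up to a common factor,
$$G_{ij}=F(s-t',\eta_m-d),\qquad G_{ji}=F(s-t,-d)\,F(s-t',\eta_m),$$
and (A2) is (A1). The case $i<j$ follows, because $\mathcal D^m_{-d}\mathcal D^m_d=\rho(d)$ by (2.2).

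For the induction step put $\mu_{1,2}=h_{m+1}-c_{1,2}$ and $\epsilon=\eta_{m+1}$. Then
$$G^{m+1}_{ij}(y,y')=\operatorname{Sym}\ \zeta_m(v)\,F(t-y,\mu_1)F(t'-y',\mu_2)F(t-y',\epsilon)\ G^m_{ij}(t,t').$$
By (3.1), for any two functions $\Phi$ and $G$,
$$\operatorname{Sym}\ \zeta_m(v)\,\Phi\,\mathcal D^m_dG=\operatorname{Sym}\ \zeta_m(v)\,G\,\mathcal D^{m+1}_d\Phi. \tag{A3}$$
So (A2) at level $m+1$ follows from (A2) at level $m$ and the identity
$$\begin{aligned}
&F(v,\epsilon)F(t'-y,\mu_2)F(t-y',\mu_1)F(t'-y',\epsilon)-F(v,d)F(t-y,\mu_2)F(t'-y',\mu_1)F(t-y',\epsilon)\\
&\quad=F(y-y',\epsilon)F(t-y',\mu_1)F(t'-y,\mu_2)F(t-y,\epsilon)-F(y-y',d)F(t-y,\mu_1)F(t'-y',\mu_2)F(t-y',\epsilon).
\end{aligned}$$
Since $d=\mu_1-\mu_2$, all four terms have exponent $\mu_2$ in $t'$. The residues at $t'=t$ and $t'=y$ cancel in pairs. At $t'=y'$ they cancel by (2.1) applied to $F(y'-y,\mu_2)F(t-y',\mu_1)$. This proves the identity.

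**Two $-$ sites.** Reverse the order of the sites and substitute $a\to n-a$, $i\to n+1-i$, $t\to-t$. This turns (3.2) into the weight function of two $+$ sites. Reversing the order of the colours interchanges $g$ and $g'$ in (2.3). We obtain the second relation.

**Mixed pair.** Let the path start at $h$, with colour $i$ at the $+$ site and colour $j$ at the $-$ site. Put $c=h_j-\eta_j$.

If $i>j$, the strings do not interact, and the two orders give the same product.

If $i=j$, there is one variable $t^a$ at each level. With $v_a=t^{a-1}-t^a$,
$$\Omega^{-+}_{ii}=\prod_{a=1}^nF(v_a,h_a-c),\qquad \Omega^{+-}_{kk}=\prod_{a\ne k}F(v_a,h_a-h_k).$$
Since $\sum_av_a=\theta'-\theta$, the required relation is (2.1).

If $i<j$, then up to level $m=j-1$ the $-$ string behaves as a $+$ string with content $c$ and an extra colour $0$, whose step does not shift the heights. The proof of (A2) applies to it unchanged. Put $d=h_i-c$ and let $y$ be the variable at level $j$. Up to a common factor,
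$$\Omega^{+-}=\operatorname{Sym}\ \zeta_m(v)\,F(t-y,\eta_j-d)\,G^m_{i0},\qquad \Omega^{-+}=\operatorname{Sym}\ \zeta_m(v)\,F(t-y,\eta_j)F(t'-y,-d)\,G^m_{0i}.$$
By (A1),
$$\mathcal D^j_d\,F(t-y,\eta_j-d)=F(t-y,\eta_j)F(t'-y,-d).$$
Hence (A2) and (A3) give $\Omega^{-+}=\rho(d)\,\Omega^{+-}$, as required.

## Appendix B. Chains without dual sites

In our units the boundary conditions of [1] are
$$T(0,s,u)=\phi(u-\tfrac s2\eta),\qquad T(a,0,u)=\phi(u+\tfrac a2\eta),$$
$$T(a,s,u)=\pm\,Q_{K,0}\big(u+\tfrac{a+s}2\eta\big)\,Q_{0,M}\big(u-\tfrac{a+s}2\eta\big)\quad\text{for }a=K,\ s\ge M\ \text{ or }\ s=M,\ a\ge K.$$
Suppose that $\phi$, $Q_{K,0}$, $Q_{0,M}$ are elliptic polynomials of degrees $N$, $d$, $d'$. Suppose also that the $T(a,s,u)$ in the fat hook are elliptic polynomials satisfying (4.6).

Let $\chi(a,s)\in\mathbb Z\oplus\mathbb C/\Gamma$ consist of the degree and the sum of the zeros of $T(a,s,u)$. Elliptic polynomials with different quasi-periodicity factors are linearly independent. So the non-zero terms in (4.6) have the same degree and the same sum of zeros. It follows that $\chi(K,s)$ is an arithmetic progression in $s\ge0$, and $\chi(a,M)$ is one in $a\ge0$.

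By the interior boundary conditions, both progressions have the difference $\big(0,\tfrac12(d'-d)\eta\big)$. Compute $\chi(K,M)$ starting from $(K,0)$, and again starting from $(0,M)$. The degrees give $N=d+d'$. The sums of zeros give
$$\tfrac12\big((K+M)N+(K-M)(d'-d)\big)\,\eta=(Kd'+Md)\,\eta\ \in\ \Gamma .$$
Since $K,M\ge1$ and $\eta$ is not a torsion point, $d=d'=N=0$. This proves Theorem 3.
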